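\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Bouchet's $6$-flow conjecture for graphs with a nowhere-zero $4$-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet conjectured in 1983 that every flow-admissible signed graph has a nowhere-zero $6$-flow. We prove the conjecture for every signed graph whose underlying graph has a nowhere-zero $4$-flow. In particular it holds for all signatures on bridgeless planar graphs, on $3$-edge-colorable cubic graphs and on hamiltonian graphs. For each of these classes the best previous bound was $8$, and $6$ is best possible. We also show that every flow-admissible signed graph with a nowhere-zero $\Z_4$-flow has a nowhere-zero $6$-flow. This is the case $k=4$ of a conjecture of Han, Li, Lu and Luo on converting modulo $k$-flows into integer flows.
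\end{abstract}

\section{Introduction}

The central problem on flows in signed graphs is Bouchet's conjecture \cite{Bouchet} that every flow-admissible signed graph has a nowhere-zero $6$-flow. Bouchet proved the statement with $216$ in place of $6$. After several improvements the bound was lowered to $11$ by DeVos et al.~\cite{DLLLZZ}, and very recently to $9$ by Han, Li, Luo and Zhou \cite{HLLZ} and to $8$ by Echeverr\'ia and Henderschedt \cite{EH}.

The conjectured value is known under strong restrictions on the signature or on the graph. A restriction of the first kind is the following.

\begin{theorem}{\rm (Lu, Luo, Schubert, Steffen and Zhang \cite{LLSSZ})}
Bouchet's conjecture holds for signed graphs without long barbells.
\end{theorem}

Wen, Sun and Zhang \cite{WSZ} proved the conjecture for signed graphs having a spanning eulerian subgraph with an even number of negative edges, and deduced it for abelian Cayley graphs. For arbitrary signatures it is also known, among other classes, for series-parallel graphs \cite{KR}, for Kotzig graphs \cite{SS} and for cyclically $5$-edge-connected cubic graphs \cite{Nurse}.

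In Tutte's theory the difficult graphs are those without a nowhere-zero $4$-flow. For signed graphs, even the graphs that do have such a flow have remained open. Li et al.~\cite{LLLZZ} obtained the bound $10$ for $3$-edge-colorable cubic graphs and for bridgeless planar graphs, and the bound $8$ for hamiltonian graphs. These results were then improved and unified.

\begin{theorem}{\rm (Luo, M\'a\v{c}ajov\'a, \v{S}koviera and Zhang \cite{LMSZ})}
If $G$ has a nowhere-zero $4$-flow, then every flow-admissible signed graph $(G,\sigma)$ has a nowhere-zero $8$-flow.
\end{theorem}

Our main result settles Bouchet's conjecture for this whole class.

\begin{theorem}\label{TH: main}
If $G$ has a nowhere-zero $4$-flow, then every flow-admissible signed graph $(G,\sigma)$ has a nowhere-zero $6$-flow.
\end{theorem}

The graphs in the next statement all have nowhere-zero $4$-flows. For (1) this is the Four Color Theorem, for (2) and (3) it is classical, and for (4) it is a theorem of Alspach, Liu and Zhang \cite{ALZ}.

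\begin{corollary}\label{COR}
A flow-admissible signed graph $(G,\sigma)$ has a nowhere-zero $6$-flow in each of the following cases:
\begin{itemize}
\item[(1)] $G$ is planar and bridgeless;
\item[(2)] $G$ is cubic and $3$-edge-colorable;
\item[(3)] $G$ has a spanning connected eulerian subgraph, for instance a hamiltonian circuit;
\item[(4)] $G$ is a Cayley graph of degree at least two on a finite solvable group.
\end{itemize}
\end{corollary}

The same method applies to the conversion of modulo flows into integer flows. For unsigned graphs, nowhere-zero $\Z_k$-flows and nowhere-zero $k$-flows exist together \cite{Tutte}. In \cite{LLSSZ} this was extended to signed graphs without long barbells for all $k\ge 3$ except $k=4$, where it fails. Han, Li, Lu and Luo conjectured that in general one loses at most two: a flow-admissible signed graph with a nowhere-zero $\Z_k$-flow should have a nowhere-zero $(k+2)$-flow. This is known for $k\le 3$, for $k\geq 6$, and for bridgeless graphs when $k=5$ (see \cite[Conjecture 4]{EH} and the discussion there). For $k=4$ the best bound was $8$ (see \cite{HLLZ}). We prove this case.

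\begin{theorem}\label{TH: Z4}
Every flow-admissible signed graph with a nowhere-zero $\Z_4$-flow has a nowhere-zero $6$-flow.
\end{theorem}

The number $6$ is optimal in Theorems \ref{TH: main} and \ref{TH: Z4} and in parts (1)--(3) of Corollary \ref{COR}. Bouchet's conjecture in full generality remains open.

Section \ref{S: tool} contains our main tool. It produces a function with values at most $3$ that is a flow except at a set of vertices, at which the signs of the errors can be prescribed independently. In Section \ref{S: cubic} we treat $3$-edge-colorable cubic graphs. In Section \ref{S: general} we deduce the two theorems and show that they are sharp. The division into cases by the signs of the three bicolored $2$-factors, the use of color interchanges to alter these signs, and the expansion of vertices into circuits come from \cite{LLLZZ,LMSZ}. Joining unbalanced circuits by edges that carry twice their value is the idea behind the $3$-flow theorem of Cheng et al.~\cite{CLLZ}.

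\section{Notations and Terminology}

Graphs are finite and may have loops and parallel edges. A {\em signed graph} $(G,\sigma)$ is a graph with a mapping $\sigma:E(G)\to\{1,-1\}$. For a subgraph $H$ we write $\sigma(H)=\prod_{e\in E(H)}\sigma(e)$. A {\em circuit} is a connected $2$-regular graph. A circuit $Q$ is {\em balanced} if $\sigma(Q)=1$ and {\em unbalanced} otherwise, and a subgraph is balanced if all its circuits are. The symmetric difference of edge sets is denoted by $\triangle$.

An {\em orientation} $\tau$ gives each half-edge the value $1$ (directed away from its end) or $-1$ (directed toward its end), so that the two values on an edge $e$ have product $-\sigma(e)$. The {\em boundary} of a function $f$ from $E(G)$ to an abelian group $A$ is
$$\partial f(v)=\sum_{h}\tau(h)f(e_h),$$
where $h$ runs over the half-edges at $v$ and $e_h$ is the edge containing $h$. If $\partial f=0$, then $f$ is an {\em $A$-flow}, or simply a {\em flow} when $A=\Z$. A {\em nowhere-zero $k$-flow} is a flow with $1\le |f(e)|\le k-1$ on all edges, and $(G,\sigma)$ is {\em flow-admissible} if it has one for some $k$. Flows on an unsigned graph are flows for the all-positive signature.

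Reversing an edge and negating its value does not change the boundary. {\em Switching} at $v$ reverses all half-edges at $v$, and so changes the signs of the non-loop edges at $v$. It negates $\partial f(v)$ and changes no other boundary value. Signed graphs related by switchings are {\em equivalent}. If $e$ is the only negative edge, then $\sum_v\partial f(v)=\pm2f(e)$. Hence a flow-admissible signed graph is not equivalent to one with exactly one negative edge.

Unless a group is named, functions are integer-valued. A function on a subgraph is taken to be zero elsewhere. A {\em unit function} on $H$ has the value $1$ or $-1$ on every edge of $H$. If its boundary is zero, it is a {\em unit flow}. The first two observations follow by choosing the values one edge at a time.

\begin{observation}\label{OB: path}
Let $P$ be a path, and let $e$ be an edge with the same ends and with $\sigma(e)=\sigma(P)$. For every integer $a$ there is a function on $P$, with all values $\pm a$, that has the same boundary as the function with value $a$ on $e$.
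\end{observation}

When we replace the value on $e$ by this function, we say that it is {\em sent along} $P$.

\begin{observation}\label{OB: circuit}
Let $Q$ be a circuit and $X\subseteq V(Q)$. There is a unit function $g$ on $Q$ with $|\partial g|=2$ on $X$ and $\partial g=0$ elsewhere if and only if $(-1)^{|X|}=\sigma(Q)$.
\end{observation}

The next one follows by choosing signs outward from a root in each tree.

\begin{observation}\label{OB: forest}
Let $V_1,\dots,V_n$ be disjoint vertex sets. Let $J$ be a matching with all ends in $\bigcup_i V_i$ that becomes a forest when each $V_i$ is identified to a vertex. Let $g_i$ be a function on $G[V_i]$ with $|\partial g_i|=c$ at the ends of edges of $J$ in $V_i$, where $c$ does not depend on $i$. Then we can negate some of the $g_i$ and give the edges of $J$ values $\pm c$ so that the sum has boundary zero at all ends of edges of $J$.
\end{observation}

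\begin{lemma}\label{LE: 234}
Let $Q$ be a circuit with only positive edges, and let $b:V(Q)\to\Z$ satisfy $\sum_v b(v)=0$ and $\sum_v|b(v)|\le4$. Then there is a function $z$ on $Q$ with $\partial z=b$ and $|z(e)|\in\{2,3,4\}$ for all $e\in E(Q)$.
\end{lemma}

\begin{proof}
Orient $Q$ cyclically. The partial sums of $b$ give a function with boundary $b$. The difference of two of its values is the sum of $b$ over a set of vertices, so it is at most $2$. Add a suitable constant.
\end{proof}

If $C$ is a $2$-factor of $G$, then $G/C$ is the unsigned graph whose vertices are the circuits of $C$ and whose edges are those of $E(G)\setminus E(C)$; loops are kept. For a vertex set $T$, a {\em $T$-join} is a set of edges whose vertices of odd degree are exactly those of $T$. If a graph is connected and $|T|$ is even, then it has a $T$-join that is a forest.

The colors of a proper $3$-edge-coloring of a cubic graph are $1,2,3$, and $F_{ij}$ is the $2$-factor formed by the colors $i$ and $j$. All circuits of $F_{ij}$ have even length.

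\section{Pairing vertices along circuits}\label{S: tool}

\begin{lemma}\label{LE: tool}
Let a loopless signed graph be the edge-disjoint union of a $2$-factor $C$ and a matching $L$. Call the ends of the edges of $L$ {\em light}. Suppose that
\begin{itemize}
\item[(i)] a circuit of $C$ has an odd number of light vertices if and only if it is unbalanced;
\item[(ii)] every component of the graph contains an unbalanced circuit of $C$.
\end{itemize}
Let $\eta\in\{0,1\}$. Then there is a set $X$ of light vertices with the following properties.
\begin{itemize}
\item[(1)] For a balanced circuit $Q$ of $C$, the number $|X\cap V(Q)|$ is even. For an unbalanced one, it is zero or congruent to $\eta$ modulo $2$.
\item[(2)] For every $b:X\to\{4,-4\}$ there is a function $f$ with $|f|=2$ on $L$ and $|f|\in\{1,3\}$ on $C$, such that $\partial f=b$ on $X$ and $\partial f=0$ elsewhere.
\end{itemize}
\end{lemma}

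\begin{proof}
Contract the circuits of $C$ and list them as $Q_1,\dots,Q_n$ in order of non-increasing distance from the set of unbalanced ones. By (ii), every balanced circuit is joined by an edge of $L$ to a later circuit.

Let $Q$ be a circuit of $C$. If $Q$ is unbalanced, list its light vertices in cyclic order as $u_0,\dots,u_{2t}$. If $Q$ is balanced, list them in cyclic order as $w,u_0,\dots,u_{2t}$, where the edge of $L$ at $w$ goes to a later circuit. This is possible by (i). For $0\le j\le t$, {\em pattern $j$} on $Q$ has the {\em special vertex} $u_{2j}$ and consists of the following new edges.
\begin{itemize}
\item The {\em short edges} are
$$u_0u_1,\ \dots,\ u_{2j-2}u_{2j-1}\quad\mbox{and}\quad u_{2j+1}u_{2j+2},\ \dots,\ u_{2t-1}u_{2t}.$$
The sign of $u_su_{s+1}$ is that of the arc of $Q$ from $u_s$ to $u_{s+1}$ in the cyclic order. These arcs are pairwise disjoint.
\item If $Q$ is balanced, there is also the {\em long edge} $wu_{2j}$. Its sign is the common sign of the two arcs of $Q$ between its ends.
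\end{itemize}

We choose patterns on $Q_1,\dots,Q_n$ in this order. Let $\Lambda_i$ be the signed graph on the light vertices formed by $L$ and the patterns on $Q_1,\dots,Q_i$. All its degrees are $1$ or $2$. A circuit of $\Lambda_i$ that is not in $\Lambda_{i-1}$ is said to {\em belong} to $Q_i$. Such a circuit contains a vertex of $Q_i$.

\begin{claim}\label{CL: pattern}
Given the patterns on $Q_1,\dots,Q_{i-1}$, the pattern on $Q_i$ can be chosen so that the number of unbalanced circuits belonging to $Q_i$ is zero or has a prescribed parity.
\end{claim}

\begin{proof}
If $Q_i$ is balanced, then the $L$-neighbor of $w$ has degree one in $\Lambda_i$. So the long edge of $Q_i$ lies in no circuit of $\Lambda_i$, whatever the pattern, and we omit this edge while proving the claim.

Let $c_j$ be the number of unbalanced circuits belonging to $Q_i$ when pattern $j$ is used. If $c_0=0$, take pattern $0$. Otherwise let $D$ be one of the circuits counted by $c_0$, and let $j$ be the least index for which $D$ contains the short edge $u_{2j+1}u_{2j+2}$. Then $D$ is still present with pattern $j$, and with that pattern $u_{2j}$ is an end of a path component. Passing to pattern $j+1$ replaces $u_{2j+1}u_{2j+2}$ by $u_{2j}u_{2j+1}$. This opens $D$, appends it to that path, and changes no other component. Thus $c_{j+1}=c_j-1$, and one of these two numbers has the prescribed parity.
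\end{proof}

Apply Claim \ref{CL: pattern}, prescribing even parity on the balanced circuits and the parity of $\eta$ on the unbalanced ones. Put $\Lambda=\Lambda_n$. Every circuit of $\Lambda$ belongs to exactly one $Q_i$. From each unbalanced circuit of $\Lambda$ choose one vertex on the $Q_i$ to which it belongs, and let $X$ be the set of chosen vertices. Then (1) holds.

Let $b$ be given. The vertices of degree one in $\Lambda$ are the special vertices of the unbalanced circuits of $C$. Apply Observations \ref{OB: path} and \ref{OB: circuit} to the components of $\Lambda$, negating on a component where necessary. We get a unit function $y$ on $\Lambda$ with $\partial y=b/2$ on $X$ and $\partial y=0$ at all other vertices of degree two.

We transfer $2y$ to the original graph. Keep its values on $L$. For a short edge $e$, send $2y(e)$ along its arc. For a long edge $e$, send $y(e)$ along each of its two arcs. The resulting function has boundary $b$ on $X$, boundary $\pm2$ at the special vertex of each unbalanced circuit $Q$ of $C$, and boundary zero elsewhere. By Observation \ref{OB: circuit}, the boundary at the special vertex of such a $Q$ is cancelled by adding a unit function on $Q$. In this process every edge of $C$ has received $\pm1$ exactly once and $\pm2$ at most once. This proves (2).
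\end{proof}

In both applications of Lemma \ref{LE: tool} we add to $f$ a function with values $0,\pm2$ on $C$. The values on $C$ remain odd, and they are at most $5$ in absolute value.

\section{Flows on $3$-edge-colorable cubic graphs}\label{S: cubic}

In this section we prove the cubic case of Theorem \ref{TH: main}.

\begin{theorem}\label{TH: cubic}
If $G$ is cubic and $3$-edge-colorable, then every flow-admissible signed graph $(G,\sigma)$ has a nowhere-zero $6$-flow.
\end{theorem}

\subsection{An even number of unbalanced circuits}

\begin{lemma}\label{LE: even}
Let $(G,\sigma)$ be a connected cubic signed graph. If $G$ has a $3$-edge-coloring in which the number of unbalanced circuits of $F_{12}$ is even and positive, then $(G,\sigma)$ has a nowhere-zero $6$-flow.
\end{lemma}

\begin{proof}
Among all such colorings choose one for which this number is largest. Put $C=F_{12}$ and $\Omega=G/C$, and let $T\subseteq V(\Omega)$ be the set of unbalanced circuits of $C$. The graph $\Omega$ is connected and eulerian.

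For a $T$-join $J$ of $\Omega$, let $Z(J)$ be the set of vertices in those components of $\Omega-J$ that do not meet $T$. Let $U(J)\subseteq V(G)$ be the set of vertices on the circuits in $Z(J)$. Call $J$ {\em clean} if $G[U(J)]$ contains no unbalanced circuit of $F_{23}$.

\begin{claim}
There is a clean $T$-join.
\end{claim}

\begin{proof}
Cut an Euler tour of $\Omega$ at one visit to each vertex of $T$, and put the resulting $|T|$ trails alternately into $J_1$ and $J_2$. These are disjoint $T$-joins. Every vertex of $\Omega$ lies on one of the trails, and so it is connected to $T$ in $\Omega-J_1$ or in $\Omega-J_2$. Hence $U(J_1)\cap U(J_2)=\emptyset$.

Suppose that $G[U(J_i)]$ contains an unbalanced circuit $Y_i$ of $F_{23}$ for both $i=1$ and $i=2$. Interchange the colors $2$ and $3$ on $Y_1$ and $Y_2$. Then $F_{12}$ becomes $C\triangle Y_1\triangle Y_2$. The circuits of $C$ outside $U(J_1)\cup U(J_2)$ are unchanged, and they include all of $T$. On each $U(J_i)$ the new $2$-factor has an odd number of negative edges, and hence an odd number of unbalanced circuits. This contradicts the choice of the coloring.
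\end{proof}

For a $T$-join $J$, let $J^*$ be the set of its edges that have at least one end outside $Z(J)$. Choose a clean $T$-join $J$ with $|Z(J)|$ minimum and, subject to this, with $|J^*|$ minimum. Write $Z=Z(J)$, and let $\Omega^*$ be obtained from $\Omega$ by contracting each component of $\Omega[Z]$ to a vertex.

\begin{claim}\label{CL: forest}
$J^*$ is a forest in $\Omega^*$.
\end{claim}

\begin{proof}
Suppose that $D\subseteq J^*$ is a circuit of $\Omega^*$, possibly a loop. By adding paths in $\Omega[Z]$, extend $D$ to a circuit $D'$ of $\Omega$. Then $J'=J\triangle D'$ is a $T$-join. All edges of $J'\setminus J$ lie in $\Omega[Z]$, so every vertex outside $Z$ is still connected to $T$ in $\Omega-J'$. Thus $Z(J')\subseteq Z$, and $J'$ is clean. By minimality $Z(J')=Z$. But then $(J')^*=J^*\setminus D$, a contradiction.
\end{proof}

\noindent{\bf Final step.}
Every edge of $\Omega$ between $Z$ and its complement lies in $J^*$. Let $C'$ be the union of the circuits of $C$ that are not in $Z$, and let $L$ be the set of edges of color $3$ that are not in $J$ and have their ends on $C'$. Call the ends of the edges of $J^*$ {\em heavy}. Each vertex of $C'$ is either heavy or an end of an edge of $L$, and not both.

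Since $J$ is a $T$-join, a circuit $Q$ of $C'$ has an odd number of heavy vertices exactly when it is unbalanced. As $Q$ has even length, $C'\cup L$ satisfies condition (i) of Lemma \ref{LE: tool}. It satisfies (ii) by the definition of $Z$. Let $X$ be the set given by that lemma for $\eta=0$. It has an even number of vertices on each circuit $Q$ of $C'$, and none of them is heavy. By Observation \ref{OB: circuit} there is a function $g_Q$ with values $\pm2$ on $Q$ whose boundary is $\pm4$ on $X\cap V(Q)$ and at the heavy vertices of $Q$, and zero elsewhere.

Next let $K$ be a component of $\Omega[Z]$, and let $G_K$ be the subgraph of $G$ induced by the vertices on its circuits. These circuits are balanced, so $C\cap G_K$ has a unit flow $p$. Since $J$ is clean, $F_{23}\cap G_K$ consists of balanced circuits and of paths, and the ends of the paths are exactly the heavy vertices of $G_K$. So it has a unit function $q$ with boundary zero at all other vertices. The function $g_K=p+4q$ has absolute values in $\{1,3,4,5\}$ on all edges of $G_K$. Its boundary is $\pm4$ at the heavy vertices of $G_K$ and zero elsewhere.

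By Claim \ref{CL: forest} and Observation \ref{OB: forest}, the functions $\pm g_Q$ and $\pm g_K$ combine with values $\pm4$ on $J^*$ to a function $g$ whose boundary is $\pm4$ on $X$ and zero elsewhere. Let $f$ be given by Lemma \ref{LE: tool}(2) for $b=-\partial g|_X$. Then $f+g$ is a flow. Its absolute value is $2$ on $L$, is $4$ on $J^*$, lies in $\{1,3,5\}$ on $C'$, and lies in $\{1,3,4,5\}$ on each $G_K$.
\end{proof}

\subsection{A single unbalanced circuit}

The proof of the next lemma is a search for a blossom, as in matching theory. The extra information on the edges of color $1$ will be needed afterwards.

\begin{lemma}\label{LE: one}
Let $(G,\sigma)$ be a connected cubic signed graph that is not equivalent to one with exactly one negative edge. Suppose that $G$ has a $3$-edge-coloring in which $F_{12}$ is balanced and $F_{23}$ has exactly one unbalanced circuit. Then $(G,\sigma)$ has a nowhere-zero $6$-flow $f$ with $|f|\in\{2,3,4\}$ on the edges of color $1$.
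\end{lemma}

\begin{proof}
Switch so that all edges of $C=F_{12}$ are positive. From now on we switch only at all vertices of a circuit of $C$ at once. Call a function $g$ {\em good} if
\begin{itemize}
\item[(G1)] $g=0$ on color $1$, $|g|=1$ on color $2$, and $1\le|g|\le3$ on color $3$;
\item[(G2)] $\sum_{v\in V(Q)}\partial g(v)=0$ and $\sum_{v\in V(Q)}|\partial g(v)|\le4$ for each circuit $Q$ of $C$.
\end{itemize}
These conditions are preserved by such switchings. If $g$ is good, then Lemma \ref{LE: 234} gives a function $z$ on $C$ with $\partial z=-\partial g$ and $|z|\in\{2,3,4\}$, and $g+z$ is the required flow. We show by induction on $|V(G)|$ that a good function exists.

By Observation \ref{OB: circuit} there is a unit function $y$ on $F_{23}$ with boundary $-2$ at one vertex and zero elsewhere. Let $Q_0$ be the circuit of $C$ through this vertex. Reorient edges so that $y=1$ on color $3$.

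We grow a tree $S$ in $G/C$, starting from $Q_0$. Let $W\subseteq V(G)$ denote the set of vertices on the circuits in $S$. Suppose that an edge of color $3$ has a half-edge directed away from a vertex of $W$ and has its other end on a circuit $Q$ outside $S$. Switch at $V(Q)$ if necessary to make this edge positive, and add it and $Q$ to $S$. This does not change $\partial y$. Continue for as long as possible. All edges of $S$ are then positive and directed away from $Q_0$.

\medskip\noindent
{\bf Case 1.} Some edge $e$ of color $3$ has both ends in $W$, and both its half-edges are directed away from their ends.

The edge $e$ is negative, so it is not in $S$. Let $P_1$ and $P_2$ be the paths of $S$ from $Q_0$ to the circuits containing the two ends of $e$; they may be trivial or equal. Let $d$ be the sum of the characteristic functions of $\{e\}$, $E(P_1)$ and $E(P_2)$. Then $y+d$ satisfies (G1). Each $P_i$, followed by the corresponding half-edge of $e$, contributes to $\partial d$ a term $+1$ on $Q_0$, and one term $-1$ and one term $+1$ on every other circuit it visits. Since $\partial y$ consists of a single term $-2$ on $Q_0$, the function $y+d$ satisfies (G2).

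\medskip\noindent
{\bf Case 2.} There is no such edge.

Now every half-edge of color $3$ directed away from a vertex of $W$ belongs to a positive edge of $G[W]$. Consider the equation $\sum_{v\in W}\partial y(v)=-2$. The positive edges of $G[W]$ contribute zero, and every other half-edge at $W$ has color $3$ and contributes $-1$. So there are exactly two such half-edges. If they form one edge, then no edge leaves $W$, so $W=V(G)$ and this edge is the only negative one. This is excluded. Hence all edges of $G[W]$ are positive, and exactly two edges $e_1,e_2$ leave $W$. Both have color $3$.

Let $G'$ be obtained from $G-W$ by joining the outer ends of $e_1$ and $e_2$ by an edge $e'$ of color $3$ and sign $\sigma(e_1)\sigma(e_2)$. Then $G'$ is connected, cubic and properly colored, and its $2$-factor $F_{12}$ is balanced. The edges of $F_{23}$ with an end in $W$ form some balanced circuits and one path $P$ with end edges $e_1,e_2$, and $\sigma(P)=\sigma(e')$. So the $2$-factor $F_{23}$ of $G'$ has exactly one unbalanced circuit. If some switching left $G'$ with exactly one negative edge, then the same switching, followed if necessary by switching at all of $W$, would do so for $G$. Therefore the induction hypothesis gives a good function $g'$ on $G'$.

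Put $k=|g'(e')|\le 3$. Send $g'(e')/k$ along $P$, and put unit flows on the circuits of $F_{23}$ in $G[W]$. Reorient so that the values on $P$ are $1$. Then $P$ is directed through $W$, say entering by $e_1$ and leaving by $e_2$. When the circuits of $C$ in $G[W]$ are contracted, $P-\{e_1,e_2\}$ becomes a directed walk, which contains a directed path $P'$ with the same ends. Add $k-1$ on $e_1$, on $e_2$ and on the edges of $P'$, all of which have color $3$. Together with $g'$ on $G-W$, this defines a function satisfying (G1). Outside $W$ its boundary is $\partial g'$. On each circuit of $C$ in $G[W]$, its boundary is zero or consists of one term $k-1$ and one term $-(k-1)$. So the function is good.
\end{proof}

\subsection{An odd number of unbalanced circuits}

We can now complete the cubic case.

\medskip\noindent
{\bf Proof of Theorem \ref{TH: cubic}.}
We may assume that $G$ is connected. By Lemma \ref{LE: even} and the symmetry of the colors, we may also assume that
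\begin{equation}\label{EQ: star}
\mbox{in every $3$-edge-coloring, each $F_{ij}$ with $\sigma(F_{ij})=1$ is balanced.}
\end{equation}
Fix a coloring. Since $\sigma(F_{12})\sigma(F_{13})\sigma(F_{23})=1$, we can name the colors so that $\sigma(F_{12})=1$. Then $F_{12}$ is balanced. If also $\sigma(F_{23})=1$, then a unit flow on $F_{12}$ plus twice a unit flow on $F_{23}$ is a nowhere-zero $4$-flow.

So assume that $F_{13}$ and $F_{23}$ each have an odd number of unbalanced circuits. If one of these numbers is $1$, then Lemma \ref{LE: one} applies, possibly after exchanging the colors $1$ and $2$. Hence we assume that both are at least $3$. Let $Y_1,\dots,Y_a$ be the unbalanced circuits of $F_{23}$.

\begin{claim}\label{CL: meet}
For each $i$, the $2$-factor $F_{13}\triangle Y_i$ is balanced. In particular, every unbalanced circuit of $F_{13}$ meets $Y_i$.
\end{claim}

\begin{proof}
Interchanging the colors on $Y_i$ turns $F_{13}$ into $F_{13}\triangle Y_i$, which has sign $1$ and is balanced by (\ref{EQ: star}). It contains every circuit of $F_{13}$ that is disjoint from $Y_i$.
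\end{proof}

\begin{claim}\label{CL: path}
After renumbering the $Y_i$, there is a path $P$ in $F_{13}$ that is disjoint from $Y_1$ and meets all of $Y_2,\dots,Y_a$.
\end{claim}

\begin{proof}
By Claim \ref{CL: meet}, some path in $F_{13}$ meets every $Y_i$. Take a shortest one. Its first vertex lies on some $Y_i$, say $Y_1$, which contains no other vertex of the path. Delete this vertex.
\end{proof}

\begin{claim}\label{CL: f0}
There is a flow $f_0$ on $(G,\sigma)$ with $1\le|f_0|\le5$ on $Y_1$, with $|f_0|\in\{2,3,4\}$ on $F_{13}-E(Y_1)$, and with $f_0=0$ on the edges of color $2$ outside $Y_1$.
\end{claim}

\begin{proof}
The components of $F_{13}-E(Y_1)$ are circuits, which are balanced by Claim \ref{CL: meet}, and paths, whose ends are exactly the vertices of $Y_1$. Let $G'$ consist of $Y_1$ and, for each of these paths, one edge of color $1$ with the same ends and the same sign. Then $G'$ is connected, cubic and properly colored. Denote its bicolored $2$-factors by $F'_{ij}$.

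We have $F'_{23}=Y_1$. The circuits of $F'_{12}$ correspond to circuits of $F_{13}\triangle Y_1$, so they are balanced. The circuits of $F'_{13}$ correspond to the circuits of $F_{13}$ that meet $Y_1$, so at least three of them are unbalanced. As these are disjoint, $G'$ is not equivalent to a signed graph with exactly one negative edge.

Take the flow on $G'$ given by Lemma \ref{LE: one}, and send the value of each edge of color $1$ along its path. Finally put three times a unit flow on each circuit of $F_{13}-E(Y_1)$.
\end{proof}

\noindent{\bf Final step.}
At every vertex of $P$ the edge of color $2$ has value zero under $f_0$. So $|f_0|$ has a constant value $k\in\{2,3,4\}$ on $P$.

Suppose first that $k=3$. Consider the graph whose vertices are the circuits of $F_{23}$ that meet $P$ and whose edges are the edges of $P$ of color $1$. It is connected and does not contain $Y_1$. Since $a$ is odd, it has a $\{Y_2,\dots,Y_a\}$-join $J$ that is a forest. By Observations \ref{OB: circuit} and \ref{OB: forest} there is a flow $g$ with $|g|=1$ on all circuits of $F_{23}$ other than $Y_1$, with $|g|=2$ on $J$, and with $g=0$ elsewhere. The flow $f_0+g$ has absolute value $1$ or $5$ on $J$. Outside $Y_1$ it has absolute value $1$ on color $2$ and between $1$ and $5$ on color $3$. On all other edges it agrees with $f_0$. So it is a nowhere-zero $6$-flow.

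Now suppose that $k\in\{2,4\}$. Choose $v_i\in V(P)\cap V(Y_i)$ for $2\le i\le a$, and renumber so that $v_2,\dots,v_a$ occur in this order on $P$. The subpaths from $v_2$ to $v_3$, from $v_4$ to $v_5$, \dots, from $v_{a-1}$ to $v_a$ are disjoint. On these subpaths, double $f_0$ if $k=2$ and halve it if $k=4$. The new function still has the values described in Claim \ref{CL: f0}. Its boundary is $\pm2$ at $v_2,\dots,v_a$ and zero elsewhere. For each $i\ge2$ add a unit function on $Y_i$ that cancels the boundary at $v_i$, using Observation \ref{OB: circuit}, and add a unit flow on each balanced circuit of $F_{23}$. The result is a nowhere-zero $6$-flow.
\hfill$\Box$

\section{From group flows to integer flows}\label{S: general}

It remains to pass to cubic graphs. For $\Z_2\times\Z_2$ this reduction is in \cite{LMSZ}. We include a short proof for both groups.

\begin{lemma}\label{LE: reduction}
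Let $A$ be $\Z_2\times\Z_2$ or $\Z_4$, and let $(G,\sigma)$ be a flow-admissible signed graph with a nowhere-zero $A$-flow and without isolated vertices. Then there is a flow-admissible loopless cubic signed graph $(G',\sigma')$ with a nowhere-zero $A$-flow such that every nowhere-zero $6$-flow of $(G',\sigma')$ restricts to one of $(G,\sigma)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the $A$-flow and $v$ a vertex. The elements $\tau(h)\phi(e_h)$, over the half-edges $h$ at $v$, are nonzero and have sum zero. We may add positive loops at $v$ with any nonzero values, since this affects neither the hypotheses nor the conclusion. We show that the elements can then be arranged as $a_1,\dots,a_d$ so that there are nonzero $x_0,x_1,\dots,x_d=x_0$ in $A$ with $x_i=x_{i-1}+a_i$.

Let $A=\Z_2\times\Z_2$. The multiplicities of the three nonzero elements have the same parity. Form a graph on these three elements in which each occurrence of an element is an edge joining the other two. An Euler tour of this graph gives the arrangement.

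Let $A=\Z_4$. The number of elements $\pm1$ is even, so we can pair them. After adding enough loops of value $2$, we can attach an element $2$ to each pair with sum $2$. The remaining elements $2$ have sum zero, and we pair them as well. Thus the elements split into blocks
$$(1,-1),\qquad(1,1,2),\qquad(2,-1,-1),\qquad(2,2).$$
Starting from $x_0=1$, each block returns to $1$ without passing through $0$. Concatenate the blocks.

Replace $v$ by a directed circuit $v_1v_2\cdots v_dv_1$ of positive edges; note that $d\ge2$. Attach the half-edge corresponding to $a_i$ at $v_i$, and give $v_iv_{i+1}$ the value $-x_i$. Doing this at every vertex gives a loopless cubic signed graph $(G',\sigma')$ with a nowhere-zero $A$-flow. A nowhere-zero integer flow of $(G,\sigma)$ extends over each new circuit by partial sums plus a large constant, so $(G',\sigma')$ is flow-admissible. Summing boundaries over each new circuit shows that every flow of $(G',\sigma')$ restricts to a flow of $(G,\sigma)$.
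\end{proof}

\noindent
{\bf Proof of Theorem \ref{TH: main}.}
By Tutte \cite{Tutte}, a graph with a nowhere-zero $4$-flow has a nowhere-zero $\Z_2\times\Z_2$-flow. Signs play no role in this group, so this is also a $\Z_2\times\Z_2$-flow of $(G,\sigma)$. On a cubic graph such a flow is a proper $3$-edge-coloring. The theorem follows from Lemma \ref{LE: reduction} and Theorem \ref{TH: cubic}.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{TH: Z4}.}
By Lemma \ref{LE: reduction} we may assume that $G$ is connected, loopless and cubic. Take a nowhere-zero $\Z_4$-flow. At each vertex the three contributions to its boundary are $1,1,2$ or $-1,-1,2$. So the edges of value $\pm1$ form a $2$-factor $C$. By Observation \ref{OB: circuit}, applied with $X=V(Q)$, a circuit $Q$ of $C$ is unbalanced exactly when its length is odd. (This is the antibalanced $2$-factor of M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS}.)

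If all circuits of $C$ have even length, then $G$ is $3$-edge-colorable and Theorem \ref{TH: cubic} applies. Otherwise apply Lemma \ref{LE: tool} with $L=E(G)\setminus E(C)$ and $\eta=1$. Each circuit $Q$ of $C$ that meets $X$ satisfies $(-1)^{|X\cap V(Q)|}=\sigma(Q)$. By Observation \ref{OB: circuit} there is a function $g$, with values $\pm2$ on these circuits and $0$ on all other edges, whose boundary is $\pm4$ on $X$ and zero elsewhere. Let $f$ be given by Lemma \ref{LE: tool}(2) for $b=-\partial g|_X$. Then $f+g$ is a nowhere-zero $6$-flow.
\hfill$\Box$

\medskip
Sharpness is shown by a known example (see \cite{KR,SS}).

\begin{proposition}
Let $(G,\sigma)$ be obtained from a circuit of six positive edges by adding a negative edge parallel to every second edge. Then $G$ is planar, cubic, hamiltonian and $3$-edge-colorable. The signed graph $(G,\sigma)$ is flow-admissible and has a nowhere-zero $\Z_4$-flow, but it has no nowhere-zero $5$-flow.
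\end{proposition}

\begin{proof}
The properties of $G$ are clear. For a $\Z_4$-flow, orient the circuit cyclically, give its edges the values $1$ and $-1$ alternately, and give the negative edges the value $2$.

If an integer flow has values $x,y$ on a pair of parallel edges, then the two adjacent edges have absolute values $|x+y|$ and $|x-y|$. Conversely, values on these two edges extend to nonzero integers $x,y$ exactly when they have the same parity and distinct absolute values. So the nowhere-zero flows correspond to the choices of nonzero values on the three undoubled edges that have the same parity and pairwise distinct absolute values. The choice $1,3,5$ is possible, and every choice contains an absolute value of at least $5$.
\end{proof}

A graph with a nowhere-zero $4$-flow has no bridge, while a flow-admissible signed graph may have bridges. A positive answer to the following question would remove the word ``bridgeless'' from Corollary \ref{COR}(1).

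\begin{problem}
Let $(G,\sigma)$ be flow-admissible, and suppose that the graph obtained from $G$ by deleting all bridges has a nowhere-zero $4$-flow. Does $(G,\sigma)$ have a nowhere-zero $6$-flow?
\end{problem}

\end{document}
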